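\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{Thm}{Theorem}
\newtheorem{Lemma}{Lemma}
\newtheorem{Prop}{Proposition}
\newtheorem{Definition}{Definition}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\e}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\al}{\alpha}
\newcommand{\cH}{\mathcal H}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title{A short construction of two soliton solutions\\ to the gravitational Hartree equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Krieger, Martel and Rapha\"el on two soliton solutions of the three dimensional Hartree equation which follow unbounded Kepler orbits. A single $L^2$ estimate replaces both the approximate solutions of large order and the localized conservation laws. The proof also covers parabolic orbits with unequal masses.
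\end{abstract}

\section{Introduction}

\subsection{Setting of the problem}

The subject of this paper is the gravitational Hartree equation
\begin{equation}\label{hartree}
i\partial_tu+\Delta u-\phi_{|u|^2}u=0,\qquad \phi_f=-\frac1{4\pi|x|}\star f,\qquad (t,x)\in\R\times\R^3,
\end{equation}
with Hamiltonian $\cH(u)=\frac12\int|\nabla u|^2+\frac14\int\phi_{|u|^2}|u|^2$. Apart from textbook analysis, we shall use only the following three facts.

\begin{itemize}
\item[(F1)] \emph{Cauchy problem} \cite{Caz}. Each $u_0\in H^1$ generates a unique solution $u\in C(\R,H^1)$, and $\|u\|_{L^2}$ and $\cH(u)$ are conserved. If $u_0\in H^2$, then $u\in C(\R,H^2)\cap C^1(\R,L^2)$.

\item[(F2)] \emph{Ground state} \cite{Lieb}, see also \cite{Len}. The equation $\Delta Q-\phi_{Q^2}Q=Q$ has a unique positive radial solution $Q\in H^1$. It is smooth, it decays exponentially together with its derivatives, and it minimizes $\cH$ among the functions with the same $L^2$ norm.

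\item[(F3)] \emph{Nondegeneracy} \cite[Theorem 4]{Len}. Let
\[
L_-=-\Delta+1+\phi_{Q^2},\qquad L_+f=L_-f+2\phi_{Qf}Q.
\]
The kernel of $L_+$ in $L^2$ is spanned by $\partial_1Q,\partial_2Q,\partial_3Q$. Moreover, since $Q>0$, the operator $L_-$ is nonnegative and its kernel is spanned by $Q$.
\end{itemize}

For local nonlinearities, solutions which converge to a sum of solitons were constructed by Merle \cite{Merle}, Martel \cite{Martel}, and Martel and Merle \cite{MM}. In those problems the interaction is exponentially small. For \eqref{hartree} it has long range: by Newton's theorem,
\begin{equation}\label{newton}
\phi_{Q^2}(x)=-\frac{\mu}{|x|}+O(e^{-c|x|})\quad\mbox{for }|x|\ge1,\qquad \mu=\frac{\|Q\|_{L^2}^2}{4\pi}.
\end{equation}
Krieger, Martel and Rapha\"el \cite{KMR} proved that two solitons can follow any hyperbolic orbit of the two body problem, and any parabolic orbit if their masses are equal. Wu \cite{Wu1} extended this to any number of solitons and obtained the convergence of the centers in the parabolic case, still with equal masses for bodies which separate parabolically. The method has also been applied in dimension four \cite{GSW,SW} and, on finite time intervals, to elliptic orbits \cite{Wu2}.

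The proofs in \cite{KMR,Wu1} localize the conservation laws around each soliton. This produces an error $Ct^{-1}\|\e\|_{H^1}^2$ in the energy estimate for the remainder $\e$, with no useful bound on $C$. To beat it, one builds by induction an approximate solution of arbitrarily large order, and then solves a correspondingly corrected system of equations of motion from infinity. We show that this error can be avoided, and with it both constructions.

\subsection{Statement of the result}

Throughout the paper, $j\in\{1,2\}$ and $k$ denotes the other index.

\begin{Definition}[Unbounded orbits]
Let $\la_1^\infty,\la_2^\infty>0$. An orbit is a collision free solution on $[0,+\infty)$ of
\begin{equation}\label{kepler}
\dot\al_j^\infty=2\beta_j^\infty,\qquad \dot\beta_j^\infty=\frac{\mu}{\la_k^\infty}F(\al_k^\infty-\al_j^\infty),\qquad F(z)=\frac z{|z|^3}.
\end{equation}
Its conserved energy is
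\[
E_0=|\beta_2^\infty-\beta_1^\infty|^2-\frac{\nu}{r^\infty},\qquad\mbox{where}\quad r^\infty=|\al_2^\infty-\al_1^\infty|,\quad \nu=\frac\mu{\la_1^\infty}+\frac\mu{\la_2^\infty}.
\]
The orbit is hyperbolic if $E_0>0$ and parabolic if $E_0=0$.
\end{Definition}

\begin{Thm}[Two solitons along an unbounded orbit]\label{main}
Let $\la_1^\infty,\la_2^\infty>0$ be arbitrary, consider an orbit with $E_0\ge0$, and set
\[
Q_j^\infty(t,x)=\frac1{(\la_j^\infty)^2}Q\Big(\frac{x-\al_j^\infty(t)}{\la_j^\infty}\Big)e^{i\beta_j^\infty(t)\cdot x}.
\]
There exist a solution $u\in C(\R,H^1)$ of \eqref{hartree}, real Lipschitz functions $\gamma_1,\gamma_2$ and constants $C,T_0$ such that
\begin{equation}\label{goal}
\forall t\ge T_0,\qquad \Big\|u(t)-\sum_{j=1}^2e^{-i\gamma_j(t)}Q_j^\infty(t)\Big\|_{H^1}\le Ct^{-1/2}.
\end{equation}
\end{Thm}

\noindent{\it Comments on the result.}
\smallskip

{\it 1. Relation to earlier statements.} Theorem \ref{main} contains both parts of \cite[Theorem 1]{KMR}. The parabolic part of that theorem allows centers $\al_j(t)$ which are only equivalent to $\al_j^\infty(t)$. Here we may take $\al_j=\al_j^\infty$, as in \cite{Wu1}. To our knowledge, the parabolic case with $\la_1^\infty\ne\la_2^\infty$ is new. Unlike \cite{Wu1}, we treat two solitons only.
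\smallskip

{\it 2. One proof for both regimes.} All we need to know about the asymptotics of the orbit is
\begin{equation}\label{orbit}
\liminf_{t\to+\infty}\frac{r^\infty(t)^3}{t^2}\ge9\nu,\qquad |\beta_j^\infty(t)|\le C,\qquad |\al_j^\infty(t)|\le C(1+t).
\end{equation}
These classical bounds are checked in Appendix \ref{appA}.
\smallskip

{\it 3. Origin of the ideas.} Solving backwards from a sequence of final times is the scheme of \cite{Merle,Martel,MM}, also used in \cite{KMR}, whose parametrization we keep. The orthogonality conditions and Lemma \ref{positive} go back to Weinstein \cite{Wei}, and the weighted resolvent bound is Agmon's argument \cite{Ag}. Absorbing the leading term of the field into the phase is the ``interaction shift'' of \cite{Wu2}.

Proposition \ref{form} is a variant of an observation of Buslaev and Perelman \cite{BP} in the theory of asymptotic stability, see also \cite{BS,Cuc}: the difference of the projections on the two halves of the continuous spectrum of the linearized operator agrees with its free counterpart up to a localized operator. In physical language, the corresponding quadratic form is the number of Bogoliubov quasiparticles. Our contribution is to use this form, in place of the energy, to glue solitons together.

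\medskip

The proof has two steps.
\begin{itemize}
\item \emph{One soliton.} The linearized flow conserves a positive form $\|\e\|_{L^2}^2+(K\e,\e)$ in which $K$ is exponentially localized (Section \ref{sec2}). Far from the soliton this form is the plain $L^2$ norm, whatever the mass and the velocity of the soliton. The linearized energy does not have this property.
\item \emph{Two solitons.} We can therefore add one copy of $K$ for each soliton to $\|\e\|_{L^2}^2$, with no partition of unity in the functional. One linear term takes care of the tidal field. This closes a bootstrap in $L^2$ around the plain sum of two ground states (Section \ref{sec4}). The $H^1$ estimate then follows from the conservation of $\cH$ (Section \ref{sec3}).
\end{itemize}

\noindent{\bf Notation.} We regard $L^2=L^2(\R^3,\C)$ as a \emph{real} Hilbert space, with $(f,h)=\re\int f\bar h$ and norm $\|\cdot\|$. Operators are real linear unless stated otherwise, and $\|\cdot\|$ also denotes their norm on $L^2$. Multiplication by $i$ is an antisymmetric isometry. The constants $c,C>0$, and those implicit in $\lesssim$ and $O(\cdot)$, depend only on $Q$ and the orbit. Hardy's inequality gives
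\begin{equation}\label{hardy}
\|\phi_{fh}\|_{L^\infty}\lesssim\|f\|\,\|\nabla h\|,\qquad \|\phi_fh\|\lesssim\|f\|_{L^1}\|\nabla h\|.
\end{equation}

\section{Construction of the conserved form}\label{sec2}

This section concerns one soliton at rest. Its result is Proposition \ref{form}.

\subsection{The linearized operator}

Let $Lf=L_+\re f+iL_-\im f=L_-f+2\phi_{Q\re f}Q$. This operator is self-adjoint with domain $H^2$. With $\Lambda=2+y\cdot\nabla$, we introduce eight operators and eight functions:
\[
D=(D_a)_{1\le a\le8}=(1,\ y,\ i\nabla,\ i\Lambda),\qquad Z=(Z_a)_{1\le a\le 8}=DQ.
\]
The equation of $Q$ gives $L_-Q=0$ and $L_-(yQ)=-2\nabla Q$. Translating and rescaling it gives $L_+\nabla Q=0$ and $L_+\Lambda Q=-2Q$. Hence
\begin{equation}\label{null}
L(iZ_a)\in\operatorname{span}_\R(Z_1,\dots,Z_8)\quad\mbox{for all }a.
\end{equation}
The matrix $\big((Z_a,iZ_b)\big)_{a,b}$ is invertible. Indeed, by parity and
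\[
(Q,\Lambda Q)=-(y_lQ,\partial_lQ)=\tfrac12\|Q\|^2,\qquad l=1,2,3,
\]
it has exactly one nonzero entry in each row and each column.

\begin{Lemma}[Positivity]\label{positive}
For $\kappa$ large, the operator $Af=Lf+\kappa\sum_a(f,Z_a)Z_a$ satisfies $(Af,f)\ge c\|f\|_{H^1}^2$ for all $f\in H^1$.
\end{Lemma}

This standard consequence of (F2) and (F3) is proved in Appendix \ref{appB}. We fix such a $\kappa$.

\subsection{A localized correction of the $L^2$ norm}

\begin{Prop}[Conserved form]\label{form}
There exist $\delta>0$ and a bounded symmetric operator $K$ on $L^2$ such that, with $S=1+K$ and $w(y)=e^{\delta|y|}$:
\begin{itemize}
\item[(i)] $\|wKf\|\lesssim\|f\|$ and $\|wA^{-1}f\|\lesssim\|wf\|$;
\item[(ii)] $(Sf,f)\ge c\|f\|^2$;
\item[(iii)] $(Af,iSf)=0$ for all $f\in H^2$.
\end{itemize}
\end{Prop}

Property (iii) says that $(Sf,f)$ is conserved by the flow $i\partial_tf=Af$.

\begin{proof}
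We compare $A$ with the \emph{complex} linear Schr\"odinger operator $A_0=L_-+Q$. Its essential spectrum is $[1,+\infty)$, and it has no eigenvalue $\le0$ because $L_-\ge0$ and $Q>0$. As its potential is bounded, it follows that $(A_0f,f)\ge c\|f\|_{H^1}^2$. The difference $W=A-A_0$ is given by
\[
Wf=2\phi_{Q\re f}Q+\kappa\sum_a(f,Z_a)Z_a-Qf,
\]
so $wW$ is bounded on $L^2$ for small $\delta$.

Since $(if,f)=0$, the Lax--Milgram lemma shows that
\[
G_s=(A+is)^{-1},\qquad G_s^0=(A_0+is)^{-1},\qquad s\in\R,
\]
exist and are bounded from $L^2$ to $H^1$ uniformly in $s$. They satisfy $G_s^*=G_{-s}$, $(G_s^0)^*=G^0_{-s}$ and
\begin{equation}\label{resolvent}
G_s-G_s^0=-G_s^0WG_s.
\end{equation}
The spectral theorem gives $\|G_s^0\|\lesssim(1+|s|)^{-1}$, and then \eqref{resolvent} gives $\|G_s\|\lesssim(1+|s|)^{-1}$.

\medskip
{\bf Step 1.} Localization. We claim that, for small $\delta$,
\begin{equation}\label{agmon}
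\|wG_s^0f\|\lesssim(1+|s|)^{-1}\|wf\|.
\end{equation}
Let $v=G_s^0f$ and $\rho=\min(w,N)$, so that $|\nabla\rho|\le\delta\rho$. Multiply $(A_0+is)v=f$ by $\rho^2\bar v$ and integrate. The real and imaginary parts give
\[
(A_0(\rho v),\rho v)-\|v\nabla\rho\|^2\le\|\rho f\|\,\|\rho v\|,\qquad |s|\,\|\rho v\|\le\|\rho f\|+2\delta\|\rho\nabla v\|.
\]
For small $\delta$, the first inequality yields $\|\rho v\|+\|\rho\nabla v\|\lesssim\|\rho f\|$. We insert this in the second one and let $N\to+\infty$ to get \eqref{agmon}.

By \eqref{resolvent} and \eqref{agmon}, $\|w(G_s-G_s^0)\|\lesssim(1+|s|)^{-2}$. Thus
\[
Kf=-\frac i\pi\int_\R(G_s-G_s^0)(if)\,ds
\]
defines an operator with $wK$ bounded. The change of variable $s\mapsto-s$ shows that it is symmetric. The bound on $A^{-1}=G_0$ follows from the same two estimates at $s=0$. This proves (i).

\medskip
{\bf Step 2.} Positivity. For $\xi>0$ we have $\int_\R\re(\xi+is)^{-1}ds=\pi$. By the spectral theorem, $\int_\R(G_s^0h,h)\,ds=\pi\|h\|^2$, with a nonnegative integrand. Therefore
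\begin{equation}\label{Sformula}
(Sf,f)=\frac1\pi\int_\R(G_s(if),if)\,ds,
\end{equation}
and the integral converges absolutely. Since $G_s^0h=G_sh+G_s^0WG_sh$, we have, uniformly in $s$,
\[
(G_s^0h,h)=(A_0G_s^0h,G_s^0h)\lesssim\|G_s^0h\|_{H^1}^2\lesssim\|G_sh\|_{H^1}^2\lesssim(AG_sh,G_sh)=(G_sh,h).
\]
Taking $h=if$ and integrating in $s$ proves (ii).

\medskip
{\bf Step 3.} Conservation. Polarizing \eqref{Sformula}, we find
\[
(Af,iSf)=(-iAf,Sf)=\frac1{2\pi}\int_\R\big((G_s+G_{-s})Af,if\big)\,ds.
\]
Now $G_{\pm s}Af=f\mp sG_{\pm s}(if)$, so the integrand is
\[
2(f,if)-s(G_s(if),if)+s(G_{-s}(if),if).
\]
It vanishes because $G_{-s}=G_s^*$.
\end{proof}

\section{Reduction to a bootstrap estimate}\label{sec3}

In this section we derive Theorem \ref{main} from a uniform estimate, and the uniform estimate from a bootstrap lemma in $L^2$.

\subsection{Passing to the limit}

For each integer $n\ge1$, let $u_n$ be the solution of \eqref{hartree} with
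\[
u_n(n)=Q_1^\infty(n)+Q_2^\infty(n).
\]
These data belong to $H^2$ and are bounded in $H^1$. By \eqref{hardy}, $\cH(u)\ge\frac12\|\nabla u\|^2-C\|u\|^3\|\nabla u\|$. The conservation laws thus give
\begin{equation}\label{apriori}
\sup_{n\ge1}\ \sup_{t\in\R}\|u_n(t)\|_{H^1}\le C.
\end{equation}

\begin{Prop}[Uniform estimate]\label{uniform}
There exist $T_0$ and $C$ such that, for every $n>T_0$, there are real functions $\gamma_{j,n}$ with $|\dot\gamma_{j,n}|\le C$ and
\begin{equation}\label{unif}
\forall t\in[T_0,n],\qquad\Big\|u_n(t)-\sum_{j=1}^2e^{-i\gamma_{j,n}(t)}Q_j^\infty(t)\Big\|_{H^1}\le Ct^{-1/2}.
\end{equation}
\end{Prop}

\begin{proof}[Proof of Theorem \ref{main}]
By \eqref{apriori} and the equation, $\partial_tu_n$ is bounded in $L^\infty(\R,H^{-1})$. By the theorems of Rellich and Ascoli, a subsequence of $(u_n)$ converges in $L^2_{\rm loc}$, locally uniformly in time, to some $u\in L^\infty(\R,H^1)\cap C(\R,L^2)$, and $u_n(t)\rightharpoonup u(t)$ in $H^1$ for each $t$. For every $\rho>0$, \eqref{hardy} gives
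\[
|\phi_{|u_n|^2}-\phi_{|u|^2}|(t,x)\lesssim\|u_n(t)-u(t)\|_{L^2(B(x,\rho))}+\rho^{-1}.
\]
So the potentials converge pointwise and boundedly, and $u$ solves \eqref{hartree}. By \eqref{hardy} again, the nonlinearity is Lipschitz for the $L^2$ norm on bounded sets of $H^1$. Duhamel's formula and Gronwall's lemma then identify $u$ with the solution given by (F1) for the data $u(0)$.

We may assume $\gamma_{j,n}(T_0)\in[0,2\pi]$. After a further extraction, $\gamma_{j,n}$ converges pointwise on $[T_0,+\infty)$ to a Lipschitz function $\gamma_j$. Now \eqref{goal} follows from \eqref{unif} by weak lower semicontinuity.
\end{proof}

\subsection{Modulation and the bootstrap lemma}

Fix $n>T_0$ and write $u=u_n$. From now on, $T_0$ is large, and no constant depends on $n$ or $T_0$. Given parameters $p_j=(\al_j,\beta_j,\la_j,\gamma_j)\in\R^3\times\R^3\times(0,+\infty)\times\R$, set
\[
(g_jv)(x)=\frac1{\la_j^2}v\Big(\frac{x-\al_j}{\la_j}\Big)e^{-i\gamma_j+i\beta_j\cdot x},\qquad\mbox{so that}\quad (g_jv,g_jh)=\la_j^{-1}(v,h),
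\]
and
\[
R_j=g_jQ,\qquad R=R_1+R_2,\qquad\e=u-R,\qquad\e_j=g_j^{-1}\e,\qquad r=|\al_2-\al_1|.
\]
We look for a $C^1$ path $p(t)=(p_1(t),p_2(t))$ such that
\begin{equation}\label{orth}
p_j(n)=(\al_j^\infty(n),\beta_j^\infty(n),\la_j^\infty,0),\qquad(\e_j(t),Z_a)=0\quad\mbox{for all }j,a.
\end{equation}
Note that $\e(n)=0$. The bootstrap bounds are
\begin{equation}\label{boot}
\|\e\|\le t^{-4/3},\qquad\sum_j\big(|\la_j-\la_j^\infty|+|\beta_j-\beta_j^\infty|\big)\le t^{-3/2},\qquad\sum_j|\al_j-\al_j^\infty|\le t^{-1/2}.
\end{equation}
Together with \eqref{orbit} and \eqref{apriori}, they imply
\begin{equation}\label{basic}
r\gtrsim t^{2/3},\qquad\la_j+\la_j^{-1}+|\beta_j|+\|R_j\|_{H^2}+\|\e\|_{H^1}+\|\e_j\|_{H^1}\lesssim1.
\end{equation}

\begin{Lemma}[Bootstrap]\label{bootlemma}
Let $T_0$ be large enough and $T_0\le T^*<n$. If a $C^1$ path $p$ satisfies \eqref{orth} and \eqref{boot} on $[T^*,n]$, then on this interval $|\dot p|\le C$, and \eqref{boot} holds with its right-hand sides multiplied by $\frac34$.
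\end{Lemma}

The lemma is proved in Section \ref{sec4}.

\begin{proof}[Proof of Proposition \ref{uniform}]
{\bf Step 1.} Existence of the parameters. Along any $C^1$ path, the chain rule gives
\begin{equation}\label{chain}
\begin{gathered}
i\partial_t(g_jv)=\la_j^{-2}g_j\big[i\la_j^2\partial_tv+\omega_j\cdot Dv\big],\\
\omega_j=\big(\la_j^2(\dot\gamma_j-\dot\beta_j\cdot\al_j),\ -\la_j^3\dot\beta_j,\ -\la_j\dot\al_j,\ -\la_j\dot\la_j\big)\in\R^8.
\end{gathered}
\end{equation}
For $m=(m_1,m_2)\in\R^8\times\R^8$, put
\[
\cM_jm=m_j\cdot D(Q+\e_j)+\la_j^2\la_k^{-2}g_j^{-1}g_k(m_k\cdot Z).
\]
At any point $(t,p)$ with $t\ge T_0$ where \eqref{boot} holds, an integration by parts and the decay of $Q$ give
$(\cM_jm,iZ_a)=(m_j\cdot Z,iZ_a)+O\big((\|\e\|+e^{-cr})|m|\big)$. The matrix $((Z_a,iZ_b))$ being invertible, we get
\begin{equation}\label{matrix}
|m|\lesssim\sum_{j,a}|(\cM_jm,iZ_a)|.
\end{equation}

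If $p$ varies while $u=g_j(Q+\e_j)+g_kQ$ is kept fixed, then \eqref{chain} shows that $i\la_j^2\dot\e_j=-\cM_j\omega$. The map $\dot p\mapsto\omega=(\omega_1,\omega_2)$ is invertible. Hence \eqref{matrix} says that the sixteen $C^1$ functions
\[
(t,p)\mapsto(\e_j,Z_a)=\la_j(u(t)-R,g_jZ_a)
\]
have an invertible Jacobian in $p$ wherever \eqref{boot} holds.

The implicit function theorem now gives a unique path satisfying \eqref{orth} near $t=n$. We continue it backwards as long as \eqref{boot} holds and $t\ge T_0$. By Lemma \ref{bootlemma}, it has a limit at the left endpoint, where the inequalities \eqref{boot} are strict and the implicit function theorem applies again. So the path reaches $T_0$.

\medskip
{\bf Step 2.} From $L^2$ to $H^1$. By \eqref{newton} and the decay of $Q$,
\[
\cH(R)=\cH(Q)\sum_j\la_j^{-3}+\frac{\|Q\|^2}2\Big(\sum_j\frac{|\beta_j|^2}{\la_j}-\frac{\mu}{\la_1\la_2r}\Big)+O(r^{-2}).
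\]
The expression in parentheses is constant along solutions of \eqref{kepler}. So \eqref{boot} gives
\[
\cH(R(t))=\cH(R(n))+O(t^{-4/3})=\cH(u)+O(t^{-4/3}).
\]
On the other hand, by \eqref{hardy} and \eqref{basic},
\[
\cH(u)-\cH(R)=\frac12\|\nabla\e\|^2-(\Delta R,\e)+\frac14\int\phi_{|u|^2-|R|^2}\big(|u|^2+|R|^2\big)=\frac12\|\nabla\e\|^2+O(\|\e\|).
\]
Hence $\|\e\|_{H^1}\lesssim t^{-2/3}$. Finally, \eqref{orbit} and \eqref{boot} give
\[
\|R_j-e^{-i\gamma_j}Q_j^\infty\|_{H^1}\lesssim|\al_j-\al_j^\infty|+|\la_j-\la_j^\infty|+t|\beta_j-\beta_j^\infty|\lesssim t^{-1/2},
\]
and \eqref{unif} follows.
\end{proof}

\section{Estimates in the bootstrap regime}\label{sec4}

It remains to prove Lemma \ref{bootlemma}. We work on $[T^*,n]$ under its assumptions. The exponents are chosen so that the three error sizes $r^{-4}$, $r^{-2}\|\e\|$ and $\|\e\|^2$ are all $O(t^{-8/3})$. We write $f=O_{L^2}(b)$ if $\|f\|\lesssim b$, and $f=O_*(b)$ if $\|w^{-1}f\|\lesssim b$, where $w$ is the weight of Proposition \ref{form}.

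\subsection{The equation of the remainder}

Let $\Phi=\phi_{|u|^2}$ and $V_j=\phi_{|R_j|^2}$. Near $\al_j$, the field $V_k$ is close to that of a point mass,
\[
U_k(x)=-\frac{\mu}{\la_k|x-\al_k|}.
\]
We write the Taylor polynomial of order two of $U_k$ at $\al_j$ as $\ell_j(x)+\la_j^{-2}q_j(y)$, where $y=(x-\al_j)/\la_j$ and
\[
\ell_j(x)=U_k(\al_j)+\nabla U_k(\al_j)\cdot(x-\al_j),\qquad q_j(y)=\tfrac12\la_j^4\,y\cdot\nabla^2U_k(\al_j)y.
\]
The tidal term $q_j$ is a homogeneous harmonic polynomial of degree two, with coefficients $O(r^{-3})$.

\begin{Lemma}[The field seen by one soliton]\label{field}
Let $X_j=\Phi-V_j-\ell_j$ and $f_j=(L-L_-)\e_j+q_jQ$. Then
\[
|X_j|\lesssim t^{-4/3}(1+|y|)^4,\qquad X_jR_j=\la_j^{-2}g_jf_j+O_{L^2}(t^{-8/3}).
\]
\end{Lemma}

\begin{proof}
We have
\[
X_j=(V_k-\ell_j)+2\phi_{\re(R_j\bar\e)}+2\phi_{\re(R_k\bar\e)}+\phi_{|\e|^2}+2\phi_{\re(R_1\bar R_2)}.
\]
The first term satisfies
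\[
|V_k-\ell_j-\la_j^{-2}q_j|\lesssim r^{-4}(1+|y|)^4.
\]
For $|x-\al_j|\le r/2$ this follows from \eqref{newton} and Taylor's formula. Elsewhere $|y|\gtrsim r$, and each of $V_k$, $\ell_j$, $q_j$ obeys the bound separately. The three middle terms are $O(\|\e\|)$ in $L^\infty$ by \eqref{hardy} and \eqref{basic}, and the last one is $O(e^{-cr})$ in $L^\infty$. This proves the first estimate.

For the second, we look more closely at the three middle terms. By scaling,
$2\phi_{\re(R_j\bar\e)}R_j=\la_j^{-2}g_j(L-L_-)\e_j$. By \eqref{hardy}, $\|\phi_{|\e|^2}R_j\|\lesssim\|\e\|^2$. Finally, $\int\re(R_k\bar\e)=0$ by \eqref{orth}. In $\phi_{\re(R_k\bar\e)}(x)$ we may thus replace the kernel $1/\sigma$, $\sigma=|x-z|$, by
\[
\frac1\sigma-\frac1r=\frac{r-\sigma}{r^2}+\frac{(r-\sigma)^2}{r^2\sigma},\qquad\mbox{where}\quad|r-\sigma|\le|x-\al_j|+|z-\al_k|.
\]
Since $R_k$ decays exponentially and $1/\sigma$ is locally square integrable in $z$, the Cauchy--Schwarz inequality gives $|\phi_{\re(R_k\bar\e)}|\lesssim r^{-2}(1+|y|)^2\|\e\|$. The powers of $1+|y|$ are absorbed by $R_j$.
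\end{proof}

We measure the deviation from the equations of motion by $m=(m_1,m_2)$, where $m_j\in\R^8$ is
\[
\Big(1+\la_j^2\big(\dot\gamma_j-\dot\beta_j\cdot\al_j-|\beta_j|^2-U_k(\al_j)\big),\ -\la_j^3\big(\dot\beta_j+\nabla U_k(\al_j)\big),\ -\la_j(\dot\al_j-2\beta_j),\ -\la_j\dot\la_j\Big).
\]
From \eqref{chain} and $\Delta(g_jv)=\la_j^{-2}g_j[\Delta v+2i\la_j\beta_j\cdot\nabla v-\la_j^2|\beta_j|^2v]$, we obtain
\begin{equation}\label{frame}
(i\partial_t+\Delta-\Phi)(g_jv)=\la_j^{-2}g_j\big[i\la_j^2\partial_tv-L_-v+m_j\cdot Dv\big]-X_j\,g_jv.
\end{equation}
We use this identity twice. First take $v=Q$. Since $(i\partial_t+\Delta-\Phi)u=0$, Lemma \ref{field} gives
\begin{equation}\label{global}
(i\partial_t+\Delta-\Phi)\e=\sum_j\la_j^{-2}g_j[f_j-m_j\cdot Z]+O_{L^2}(t^{-8/3}).
\end{equation}
Next take $v=\e_j$ and compare with \eqref{global}. By Lemma \ref{field} and \eqref{boot}, $g_j^{-1}(X_j\e)=O_*(t^{-8/3})$. Also $g_j^{-1}g_kf_k=O_*(e^{-cr})$, because $|f_k(y)|\lesssim e^{-c|y|}$. Therefore
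\begin{equation}\label{local}
i\la_j^2\partial_t\e_j=L\e_j+q_jQ-\cM_jm+O_*(t^{-8/3}).
\end{equation}
By (F1), $\e$ and $\e_j$ are continuous in time with values in $H^2$, while $\e$ and $w^{-1}\e_j$ are $C^1$ with values in $L^2$. This justifies these computations and those below.

\subsection{Control of the parameters}

Take the inner product of \eqref{local} with $iZ_a$. Three terms vanish:
\begin{itemize}
\item $(i\partial_t\e_j,iZ_a)=0$, by \eqref{orth};
\item $(L\e_j,iZ_a)=0$, by \eqref{null} and \eqref{orth};
\item $(q_jQ,iZ_a)=0$, because on each sphere centered at the origin $q_j$ is a spherical harmonic of degree two, while $Z_a$ has degree zero or one.
\end{itemize}
Thus \eqref{matrix} yields
\begin{equation}\label{mod}
|m|\lesssim t^{-8/3}.
\end{equation}
In particular $|\dot\beta_j|\lesssim t^{-4/3}$, and since $|\al_j|\lesssim t$ we get $|\dot p|\lesssim1$.

We now integrate from $t=n$, where $\al_j,\beta_j,\la_j$ agree with the orbit. First, \eqref{mod} gives $|\la_j-\la_j^\infty|\lesssim t^{-5/3}$. As $-\nabla U_k(\al_j)=\mu\la_k^{-1}F(\al_k-\al_j)$, it follows that
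\[
\dot\al_j=2\beta_j+O(t^{-8/3}),\qquad\dot\beta_j=\frac\mu{\la_k^\infty}F(\al_k-\al_j)+O(t^{-8/3}).
\]
The differential of $F$ at $z$ has norm $2|z|^{-3}$. By \eqref{boot}, \eqref{orbit} and $\frac29<\frac14$, we have for $T_0$ large
\[
\sum_j|\dot\beta_j-\dot\beta_j^\infty|\le\frac{2\nu}{(r^\infty-1)^3}\,t^{-1/2}+Ct^{-8/3}\le\frac14t^{-5/2}.
\]
Two integrations give
\[
\sum_j|\beta_j-\beta_j^\infty|\le\frac16t^{-3/2},\qquad\sum_j|\al_j-\al_j^\infty|\le\frac23t^{-1/2}+Ct^{-5/3}.
\]
For $T_0$ large, the last two bounds of \eqref{boot} are thus improved by the factor $\frac34$.

\subsection{Control of $\e$ in $L^2$}

Let $\theta_j=A^{-1}(q_jQ)$. The coefficients of $q_j$ are $O(r^{-3})$, and their time derivatives are $O(r^{-4}+r^{-3}|m|)$. So Proposition \ref{form}(i) gives
\begin{equation}\label{theta}
\|wS\theta_j\|\lesssim t^{-2},\qquad\|S\partial_t\theta_j\|\lesssim t^{-8/3}.
\end{equation}
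Our functional is
\[
\cN=\|\e\|^2+\sum_j\la_j^{-1}\big[(K\e_j,\e_j)+2(S\theta_j,\e_j)\big].
\]

\begin{Lemma}[Coercivity and almost conservation]\label{almost}
On $[T^*,n]$,
\[
\cN\ge c\|\e\|^2-Ct^{-10/3},\qquad\Big|\frac{d\cN}{dt}\Big|\lesssim t^{-4}.
\]
\end{Lemma}

\begin{proof}
{\bf Step 1.} Coercivity. The terms which contain $\theta_j$ are $O(t^{-10/3})$ by \eqref{theta} and \eqref{boot}. The others add up to $\|\e\|^2+\sum_j(K_j\e,\e)$, where $K_j=g_jKg_j^{-1}$ is symmetric and $1+K_j\ge c$ by Proposition \ref{form}(ii).

Let $\chi_j$ be the indicator function of the half space of points closer to $\al_j$ than to $\al_k$. By symmetry and Proposition \ref{form}(i), $\|K_j\chi_k\|=\|\chi_kK_j\|\lesssim e^{-cr}$. Hence, for $T_0$ large,
\[
\|\e\|^2+\sum_j(K_j\e,\e)=\sum_j\big((1+K_j)\chi_j\e,\chi_j\e\big)+O(e^{-cr}\|\e\|^2)\gtrsim\|\e\|^2.
\]

{\bf Step 2.} Time derivative. Put $\eta_j=\e_j+\theta_j\in H^2$. By \eqref{orth}, $A\e_j=L\e_j$, so
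\[
A\eta_j=L\e_j+q_jQ=L_-\e_j+f_j.
\]
Take the inner product of \eqref{global} with $i\e$. The potentials being real, $((\Delta-\Phi)\e,i\e)=0$ and $(L_-\e_j,i\e_j)=0$. With \eqref{mod} and \eqref{boot}, this gives
\begin{equation}\label{d1}
\frac d{dt}\|\e\|^2=2\sum_j\la_j^{-3}(A\eta_j,i\e_j)+O(t^{-4}).
\end{equation}

By the $H^1$ bound in \eqref{basic}, $D\e_j=O_*(1)$, so that $\cM_jm=O_*(|m|)$. Thus \eqref{local} reads
\[
i\la_j^2\partial_t\e_j=A\eta_j+O_*(t^{-8/3}).
\]
We take the inner product with $i(K\e_j+S\theta_j)$, and use that $\|w(K\e_j+S\theta_j)\|\lesssim t^{-4/3}$. The terms where the time derivative falls on $\theta_j$ or $\la_j^{-1}$ are $O(t^{-4})$ by \eqref{theta} and \eqref{mod}. We obtain
\begin{equation}\label{d2}
\frac d{dt}\Big\{\la_j^{-1}\big[(K\e_j,\e_j)+2(S\theta_j,\e_j)\big]\Big\}=2\la_j^{-3}\big(A\eta_j,i(K\e_j+S\theta_j)\big)+O(t^{-4}).
\end{equation}
Since $\e_j+K\e_j+S\theta_j=S\eta_j$, adding \eqref{d1} and \eqref{d2} gives
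\[
\frac{d\cN}{dt}=2\sum_j\la_j^{-3}(A\eta_j,iS\eta_j)+O(t^{-4}).
\]
The sum vanishes by Proposition \ref{form}(iii).
\end{proof}

Since $\cN(n)=0$, Lemma \ref{almost} gives $|\cN(t)|\lesssim t^{-3}$. Hence, for $T_0$ large,
\[
\|\e(t)\|\le Ct^{-3/2}\le\tfrac34t^{-4/3}.
\]
Lemma \ref{bootlemma} is proved, and with it Theorem \ref{main}.

\appendix

\section{Proof of the bounds \eqref{orbit}}\label{appA}

In this appendix, $\al=\al_2^\infty-\al_1^\infty$ and $r=|\al|$. We have $\ddot\al=-2\nu F(\al)$ and $|\dot\al|^2=4E_0+4\nu/r$, and $J=|\al\wedge\dot\al|$ is constant. Thus
\[
\frac{d^2}{dt^2}r^2=8E_0+\frac{4\nu}r\ge\frac{4\nu}r,\qquad r\dot r^2=4E_0r+4\nu-\frac{J^2}r.
\]
By the first relation, $r^2$ is convex and unbounded, so $r$ eventually increases to $+\infty$. The second then gives $\frac d{dt}r^{3/2}\ge3\sqrt\nu-o(1)$, which implies the first bound of \eqref{orbit}. Consequently $\dot\beta_j^\infty=O(t^{-4/3})$ is integrable at infinity, and the other two bounds follow.

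\section{Proof of Lemma \ref{positive}}\label{appB}

{\bf Step 1.} We show that if $f=f_1+if_2\in H^1$, with $f_1,f_2$ real, is orthogonal to all $Z_a$ and $(Lf,f)\le0$, then $f=0$.

The second variation of the minimization problem in (F2) shows that $L_+\ge0$ on $Q^\perp$. As $L_-\ge0$, we get $(L_+f_1,f_1)=(L_-f_2,f_2)=0$. By (F3), $f_2$ is a multiple of $Q$, and $(f_2,\Lambda Q)=0$ forces $f_2=0$. Since $f_1$ minimizes the form of $L_+$ on $Q^\perp$, we have $L_+f_1=\tau Q$ for some $\tau\in\R$. Pairing with $\Lambda Q$ gives $\frac\tau2\|Q\|^2=-2(f_1,Q)=0$. By (F3), $f_1$ is a combination of the $\partial_lQ$, and $(f_1,yQ)=0$ forces $f_1=0$.

\medskip
\noindent{\bf Step 2.} Write $(Lf,f)=\|f\|_{H^1}^2+B(f)$. The form $B$ is weakly sequentially continuous on $H^1$, by Rellich's theorem and the decay of $Q$ and $\phi_{Q^2}$. If the lemma fails, there are functions $h_N$ with
\[
\|h_N\|_{H^1}=1,\qquad1+B(h_N)+N\sum_a(h_N,Z_a)^2\le\frac1N.
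\]
A weak limit point $h$ is orthogonal to all $Z_a$ and satisfies $1+B(h)\le0$. Then $h\ne0$ and $(Lh,h)\le0$, which contradicts Step 1.

\end{document}
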